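\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\mbox{ }\hfill Q.E.D.\par\medskip}
\newcommand{\w}{\omega}
\newcommand{\pa}[1]{\langle #1\rangle}
\newcommand{\Hull}{\operatorname{Hull}}

\begin{document}
\title{Characterisations of the Halting Times of Infinite Time and Ordinal Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Welch showed that gaps in the halting times of multihead transfinite Turing machines begin at $\Pi_3$-reflecting ordinals. We determine the halting times themselves, and so also where gaps end. We: 1) characterise in terms of the $J$-hierarchy all ordinals clockable by Infinite Time Turing machines, both with Welch's limit rules and with those of Hamkins and Lewis, answering a question of Hamkins; 2) show that with the former rules one head clocks as much as several; 3) characterise the halting times of multihead Ordinal Turing Machines on a class of intervals which covers everything below the least model of $\mathrm{ZF}^-$. For instance, their gap beginning at $\lambda$ is exactly $[\lambda,\Sigma+\zeta)$.
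\end{abstract}

\section{Introduction}

An ordinal is \emph{clockable} for a class of transfinite machines if one of them, started on blank input, halts at exactly that time. Hamkins and Lewis \cite{HL} found that the clockable ordinals of Infinite Time Turing machines (ITTMs) have \emph{gaps}, maximal intervals in which nothing halts. Hamkins \cite{H} then asked:

\medskip\noindent\textbf{Question}: \emph{Is there an independent characterisation of the clockable ordinals?}\medskip

The ordinals which start gaps are well understood. For the machines of \cite{HL} no admissible above $\w$ is clockable, and Welch \cite{W09} proved that every gap starts at an admissible. For multihead versions of Koepke's Ordinal Turing Machines (OTMs) \cite{K}, Carl \cite{C} proved that every gap starts at an admissible limit of admissibles. The sharp result is Theorem 2.1 of Welch \cite{W20}: for multihead ITTMs and OTMs no $\Pi_3$-reflecting ordinal is clockable, while every other limit of clockables is.

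That theorem does not say where halting resumes. It is known that the first gap above a clockable has length $\w$ and that long gaps exist \cite{HL}. Gaps containing admissibles, and their endpoints, are studied in \cite{CDLO}, and writing times in \cite{BDL}. Friedman and Welch \cite{FW} related halting times to the theories of levels of $L$, on a scale of $\w^2$ steps to a level. We give a criterion which is exact to the single step.

Write $M_\alpha=J_{1+\alpha}$, and call these sets \emph{levels}. Thus $M_\alpha=J_\alpha$ for infinite $\alpha$, and $M_\alpha=L_\alpha$ if $\w\cdot\alpha=\alpha>0$.

\begin{definition}
$r(\alpha)$ is the least $m\geq1$ such that some parameter-free $\Sigma_m$-sentence holds in $M_\alpha$ and in no earlier level. If there is none, $r(\alpha)=\w$.
\end{definition}

We call the ITTMs of \cite{HL} \emph{HL-machines}, and those of \cite{W20} \emph{Liminf-ITTMs}. For both, the supremum of the halting times is the ordinal $\lambda$, and all ordinals below $\w^2$ are clockable. So the following accounts for all their halting times.

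\medskip\noindent\textbf{Theorem \ref{A}} \emph{Let $0<\alpha<\lambda$, let $n,i<\w$, and let $\tau=\w^2\alpha+\w n+i$.}

\emph{(a) $\tau$ is clockable by an HL-machine iff $r(\alpha)\leq 2n+3$.}

\emph{(b) $\tau$ is clockable by a multihead Liminf-ITTM iff $r(\alpha)\leq 2n+4$. The same holds for multihead OTMs.}

\emph{(c) Part (b) also holds for machines with a single head.}\medskip

Welch's theorem for ITTMs corresponds to $n=0$ in (b), with $\tau$ either $\Pi_3$-reflecting or a limit of clockables. It is the first step in a hierarchy:

\medskip\noindent\textbf{Corollary \ref{lengths}} \emph{Suppose $\gamma$ starts a gap and is $\Pi_m$-reflecting but not $\Pi_{m+1}$-reflecting. The gap has length $\w\cdot\lfloor m/2\rfloor$ for HL-machines, and $\w\cdot\lfloor (m-1)/2\rfloor$ for Liminf-ITTMs and multihead OTMs.}\medskip

By part (c), the difference between the models comes from the limit rule for the head, and not from the number of heads. In particular a single-head Liminf-ITTM can halt at $\w_1^{\mathrm{ck}}$. This amends a remark in the introduction of \cite{W20}.

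Beyond $\lambda$ an OTM may have to travel along its tapes before it can tell one level from another. We write $\prec_m$ for $\Sigma_m$-elementarity and put
$$E^m_\alpha=\{\xi<\alpha : M_\xi\prec_m M_\alpha\}.$$
A level is \emph{locally countable} if it satisfies ``every set is countable''. Let $\mu^+$ be the least limit of admissibles above $\mu$.

\begin{definition}\label{tame}
A limit of admissibles $\mu$ is \emph{tame} if $L_\mu$ is locally countable and some $E^m_\mu$ is bounded in $\mu$. Let $k$ then be least with $E^{2k+2}_\mu$ bounded, let $z$ be the maximum of this set ($0$ if it is empty), and put $\mu^*=\mu\cdot(k+1)+z$.
\end{definition}

\noindent\textbf{Theorem \ref{B}} \emph{Let $\mu$ be tame and $n,i<\w$. For multihead OTMs:}

\emph{(a) No ordinal in $[\mu,\mu^*)$ is clockable.}

\emph{(b) $\mu^*+\w n+i$ is clockable iff $r(\mu)\leq 2k+2n+4$, except that when $n=0<z$ the bound is $2k+3$.}

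\emph{(c) For $0<\xi<\mu^+$, $\mu^*+\w^2\xi+\w n+i$ is clockable iff $r(\mu+\xi)\leq 2n+4$.}\medskip

The two theorems give all multihead OTM halting times below the least $\beta_0$ with $L_{\beta_0}\models\mathrm{ZF}^-$, and those in the tame intervals above it. For intervals $[\mu,\mu^+)$ with $\mu$ not tame we obtain only a necessary condition, Lemma \ref{nec}.

We build on several earlier ideas. Lemma \ref{TM} refines the Theory Machine of \cite{FW}. There the $\Sigma_2$-theory of a limit level is recursively enumerable in the limit tape, whereas we need it to be on the tape already, at successor levels too. The choice of witnesses which achieves this comes from the uniform Skolem functions of \cite{F,FW}; see also \cite[\S2]{W26}. Halting when a head first runs off to $\w$ is used in \cite{C} and \cite{W20}. Our single-head construction adapts the virtual machines and ``insurance moves'' which \cite{W20} uses for single-head OTMs.

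\medskip\noindent\textbf{Preliminaries}\medskip

Cells hold $0$ or $1$. An HL-machine has one head scanning three tapes of length $\w$. At limit times the cells take their limsups, the head goes to cell $0$, and a special state is entered. In a Liminf-ITTM the cells, the state number and the head positions take their liminfs, and a head with liminf $\w$ is put on cell $0$. An OTM has the same liminf rules on tapes of length $\mathrm{On}$, with no resetting; a head moved left from a limit cell goes to $0$. A \emph{multihead} machine has finitely many tapes, each with its own head. A \emph{single-head} machine has three tapes under one head. Heads may stand still. The halting time is the first time at which the state and the scanned symbols form a designated \emph{halting combination}. It is convenient to let the run go on formally afterwards.

We use the following known facts. For (F1)--(F3) see \cite{J,SZ}.

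\begin{itemize}
\item[(F1)] There is a continuous increasing hierarchy of transitive sets $S_\nu$, uniformly $\Sigma_1$ over the levels, with $S_{\w\eta}=J_\eta$ and with $S_{\nu+1}$ a fixed rudimentary function of $S_\nu$. The subsets of $J_\eta$ in $J_{\eta+1}$ are the definable ones. For $l<\w$, a $\Delta_0$ statement about $S_{\w\eta+l}$ and $S_{\w\eta+l+1}$ translates effectively, and independently of $\eta>0$, into a sentence about $J_\eta$.
\item[(F2)] Over the levels, $\Sigma_m$-satisfaction is uniformly $\Sigma_m$ for $m\geq1$, and there is a uniform $\Sigma_1$-Skolem function. Any $X\prec_1M_\alpha$ is isomorphic to some $M_\beta$ with $\beta\leq\alpha$. If $M_\alpha$ is locally countable then $X$ is transitive, and so is itself a level.
\item[(F3)] If a real not in $J_\eta$ is definable over $J_\eta$, in particular if a partial map of $\w$ onto $J_\eta$ is definable, then $J_{\eta+1}$ is locally countable.
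\item[(F4)] (\cite{W00,W09,FW}) If $\Sigma$ is least with $E^2_\Sigma\neq\emptyset$, then $E^2_\Sigma=\{\zeta\}$, where $\lambda<\zeta$ and $L_\lambda\prec_1L_\zeta$.
\item[(F5)] (\cite{K,KS}) One OTM program decides, given $\nu\geq\w$ and a formula with ordinal parameters in $S_\nu$, whether $S_\nu$ satisfies the formula. It takes fewer steps than the least admissible above $\nu$.
\end{itemize}

Each $E^m_\alpha$ is closed in $\alpha$. Moreover \emph{if $\xi\in E^2_\alpha$ then $\xi$ and $\alpha$ are limits of admissibles}. Indeed $M_\xi\prec_1M_\alpha$ makes $M_\xi$ admissible, so by $\Sigma_1$-elementarity $M_\xi$ satisfies ``every set lies in an admissible level''. This $\Pi_2$-sentence goes up to $M_\alpha$.

Let $m$ be even and $\alpha>0$. Call $\alpha$, or $M=M_\alpha$, \emph{$m$-good} if $m=0$ or $E^m_\alpha$ is unbounded in $\alpha$. The \emph{$m$-chain} $\pa{N_\nu}$ of $M$ then consists of the $S_\nu\in M$ with $\nu\geq\w$ if $m=0$, and of the $M_\xi$ with $\xi\in E^m_\alpha$ if $m>0$. It is continuous, has no last member, and has union $M$. Its members are $\Sigma_m$-elementary in $M$, and being a member is uniformly $\Sigma_{m+1}$.

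The $m$-good levels have a uniformly $\Sigma_{m+1}$-definable $\Sigma_{m+1}$-Skolem function $h$. For $m>0$ it is obtained by taking the $<_L$-least witness to a $\Pi_m$ matrix, which can be computed in any member of the chain containing a witness. Put $\Hull(x)=h[\w\times\{x\}]\prec_{m+1}M$.

Let $\sigma(x)$ be $\exists u\,\pi(u,x)$ with $\pi\in\Pi_{m+1}$. A pair $(\gamma,i)\in\mathrm{On}\times\w$ is \emph{alive} in $N$ if $\pa{\gamma,x}\in N$ and
$$N\models\exists u\,\big(u=h(i,\pa{\gamma,x})\wedge\pi(u,x)\big).$$
Let $c(\nu)$ be the lexicographically least pair alive in $N_\nu$, if there is one. We say that $\sigma(x)$ \emph{wavers at $\nu$} unless $c(\nu)$ and $c(\nu+1)$ are defined and equal. For sentences we take $x=0$.

\begin{lemma}\label{limit}
Let $M$ be $m$-good and $x\in M$.

(a) If $\sigma(x)$ wavers only boundedly often in the chain, then $c$ has a final value $(\gamma,i)$, and $F_\sigma(x)=h(i,\pa{\gamma,x})$ witnesses $M\models\sigma(x)$. The partial function $F_\sigma$ is uniformly $\Sigma_{m+2}$.

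(b) If $M$ is locally countable and $M\models\sigma(x)$, then $\sigma(x)$ wavers only boundedly often.

(c) If $M$ is locally countable, the sets $\Sigma_{m+2}$-definable in $M$ from $x$ form a level which is $\Sigma_{m+2}$-elementary in $M$.
\end{lemma}

\pf (a) Along the chain $\Sigma_{m+1}$-formulae persist upwards and $\Pi_{m+1}$-formulae downwards. So a pair is alive in the union of an initial segment of limit length iff it is alive in all sufficiently late members of that segment. Hence if $c$ is eventually constant below a limit, it keeps its value at the limit. Thus $c$ has a final value, and this is alive in $M$. To say that $c$ equals $(\gamma,i)$ in all members of the chain beyond some member is $\Sigma_{m+2}$.

(b) The sets $\Hull(\pa{\gamma,x})$ are transitive, so they increase with $\gamma$ and exhaust $M$. Therefore there is a least pair $(\gamma,i)$ alive in $M$. If $\gamma>0$, put $X=\bigcup_{\gamma'<\gamma}\Hull(\pa{\gamma',x})$. This is a level, $X\prec_{m+1}M$, and $X$ contains no witness to $\sigma(x)$. So $X\neq M$, and for every $u\in X$ a counterexample to $\pi(u,x)$ lies in $X$. Once $N_\nu\supseteq X$, no pair $(\gamma',j)$ with $\gamma'<\gamma$ is alive in $N_\nu$. For each of the finitely many $j<i$, the value $h(j,\pa{\gamma,x})$ is undefined or is eventually refuted. So eventually $c(\nu)=(\gamma,i)$.

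(c) By (a) and (b), every true $\Sigma_{m+2}$ statement about such sets has such a set as a witness. Apply the Tarski--Vaught test and (F2). \qed

\begin{lemma}\label{conj}
For $m$ even and $\varphi$ a $\Pi_{m+3}$-sentence, there is a recursive sequence of $\Sigma_{m+2}$-sentences $\sigma_e$ such that for all $m$-good $M$:

(a) if $M$ is locally countable and satisfies $\varphi$, it satisfies every $\sigma_e$;

(b) if $M$ satisfies every $\sigma_e$, then $\varphi$ holds in $M$ or in an earlier level.
\end{lemma}

\pf Write $\varphi$ as $\forall u\exists y\,\pi(u,y)$ with $\pi\in\Pi_{m+1}$. Let $F_i$ be the function of Lemma \ref{limit}(a) for the formula $\exists y\forall u\,(u=h(i,x)\rightarrow\pi(u,y))$. Enumerate $\w\times\w$ recursively as $(i_e,j_e)$ with $j_e\leq e$. Put $x_0=0$ and $x_{e+1}\simeq\pa{x_e,F_{i_e}(x_{j_e})}$, and let $\sigma_e$ say that $x_e$ is defined. Lemma \ref{limit}(b) gives (a). For (b), $X=\bigcup_e\Hull(x_e)$ is an increasing union, so $X\prec_{m+1}M$. For each $u\in X$ there is $y\in X$ with $\pi(u,y)$. So $X\models\varphi$, and (F2) applies. \qed

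For $m\geq2$, an \emph{$m$-presentation} of $M$ is the $\Sigma_m$-theory $T$ of a structure $(M,\in,z)$ in which every element is $\Sigma_m$-definable. A \emph{name} is a $\Sigma_m$-formula with exactly one solution in this structure. From $T$ one can decide which formulae are names, and which $\Sigma_m$-formulae hold of named elements. Replacing further quantifiers by quantifiers over names gives:

\begin{itemize}
\item[(1)] For $l\geq1$, the truth of a $\Pi_{m+l}$-formula of named elements is uniformly $\Pi^0_l(T)$.
\end{itemize}
Conversely, let $X\subseteq\w$ be $\Sigma_m$ or $\Pi_m$ over a level. By (F2), ``the string $s$ is an initial segment of $X$'' is the conjunction of a $\Sigma_m$- and a $\Pi_m$-formula. Hence:
\begin{itemize}
\item[(2)] For $l\geq1$, $\Sigma^0_l$ and $\Pi^0_l$ statements about $X$ are uniformly $\Sigma_{m+l}$ and $\Pi_{m+l}$ respectively.
\end{itemize}

A \emph{flag} \cite{HL} is a cell which \emph{rests} at $0$ under the limsup rule, or at $1$ under the liminf rule. Otherwise it is \emph{raised}. To \emph{flash} it is to raise it and put it back. A flag otherwise kept at rest is raised at a limit time iff it was flashed cofinally. We always initialise scratch space cell by cell as it is needed, so debris left at a limit costs no time.

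A liminf machine can imitate an HL-program on one tape, using finitely many steps for each step. It returns to cell $0$ and to its least state after every simulated step, and recognises limits by two flags flashed in turn. Finite delays of this kind do not affect limit times. In the same way, keeping all control information on tape, we can let two processes take steps alternately.

\begin{lemma}\label{TM}
Suppose $M_\mu$ has an $m$-presentation, and $E^2_\beta=\emptyset$ whenever $\mu<\beta\leq\mu+\xi$, where $\xi>0$. Then $M_{\mu+\xi}$ is locally countable, and its parameter-free $\Sigma_2$-theory is a $2$-presentation. There is an HL-program \emph{TM}, depending only on $m$, with a flag $f_\sigma$ for each $\Sigma_2$-sentence $\sigma$, which behaves as follows. Started on the given presentation, it has $f_\sigma$ at rest at time $\w^2\xi$ iff $M_{\mu+\xi}\models\sigma$.
\end{lemma}

\pf The first assertion follows by induction from (F3) and Lemma \ref{limit}(c) for the $0$-chain.

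TM works in \emph{rounds}. Round $\eta$ begins with a presentation of $M_{\mu+\eta}$, which for $\eta>0$ is shown by the flags. TM stores it and puts the flags at rest. It then performs one \emph{task} for each pair $(\sigma,l)$, $l<\w$, in order type $\w$. The task is to decide whether $\sigma$ wavers at $\w(1+\mu+\eta)+l$ in the $0$-chain, and to flash $f_\sigma$ if so. By (F1) and (1) this requires a known finite number of Turing jumps of the presentation. We let each task take at least $\w$ steps. As it takes fewer than $\w^2$, a round takes exactly $\w^2$. One further flag, flashed after each task and put at rest at once when found raised, signals the start of a round.

Whether $\xi$ is a successor or a limit, $f_\sigma$ is flashed cofinally below $\w^2\xi$ iff $\sigma$ wavers cofinally in the chain of $M_{\mu+\xi}$. Now apply Lemma \ref{limit}. \qed

Note that we may insert fewer than $\w^2$ steps at the start of each round without changing the timing.

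\section{Halting times of Infinite Time Turing machines}

\begin{theorem}\label{A}
Let $0<\alpha<\lambda$, let $n,i<\w$, and let $\tau=\w^2\alpha+\w n+i$.

(a) $\tau$ is clockable by an HL-machine iff $r(\alpha)\leq 2n+3$.

(b) $\tau$ is clockable by a multihead Liminf-ITTM iff $r(\alpha)\leq 2n+4$. The same holds for multihead OTMs.

(c) Part (b) also holds for machines with a single head.
\end{theorem}

We first show that the conditions are necessary. An OTM head at $\w\rho+a$ remains, for fewer than $\w^2$ further steps, within $[0,\w^2)\cup[\w\rho,\w\rho+\w^2)$. The \emph{local real} of a snapshot codes the contents of these cells, for each head. Its \emph{finite data} are the state and, for each head, the position if this is below $\w^2$, and otherwise just $a$. For an ITTM the local real codes the whole of the tapes.

\begin{lemma}\label{local}
Suppose $P$ halts $\w n+i$ steps after a limit snapshot with local real $X$. There is a $\Pi^0_{2n+1}$ class $\mathcal C\ni X$ such that every snapshot with the same finite data, and with local real in $\mathcal C$, leads to a halting combination after $\w n+i$ steps. If $n=0$ we may take $\mathcal C$ clopen. For an HL-machine we may take it $\Sigma^0_{2n+1}$.
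\end{lemma}

\pf Fix the actual states and relative head positions at the next $n$ limit times. Assuming these, each run of $\w$ steps is recursive in the tape contents at its start. So for $1\leq j\leq n$ the contents after $\w j$ steps are $\Sigma^0_{2j}$ or $\Pi^0_{2j}$ in the local real.

That a liminf has a prescribed value $R$ says that values $\leq R$ occur cofinally, and that for each $R'<R$ the values are eventually above $R'$. So the correctness of the assumed state and positions after $\w(j+1)$ steps is $\Pi^0_{2j+3}$, where $j<n$. The final $i$ steps and the halting combination depend on finitely many cells. Let $\mathcal C$ require that the assumptions be correct and that these cells have their actual values. If $n=0$, or for an HL-machine, there are no assumptions to verify. \qed

\begin{lemma}\label{nec}
Let $\alpha>0$ be arbitrary. If a machine of any of our kinds halts at $\w^2\alpha+\w n+i$, then $r(\alpha)\leq2n+4$. For an HL-machine, $r(\alpha)\leq2n+3$.
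\end{lemma}

\pf Denote the time or cell $\w^2\xi+\w a+b$ by the triple $(\xi,a,b)$. The \emph{record} up to a time $t$ is the set of tuples listing the state, the head positions and the cells containing $1$, at each time $\leq t$. Being such a record is $\Delta_0$ in $t$ and $\w$.

By induction on $\xi$, the record up to $(\xi,a,b)$ lies in $M_{\xi+1}$. For the earlier records with first coordinate below $\xi$ lie in $M_\xi$, so the run below $\w^2\xi$ and the snapshot at $\w^2\xi$ are definable over $M_\xi$. The next $\w a+b$ steps are arithmetical in the local real. The required record is thus rudimentary in $\xi$ and in definable subsets of $M_\xi$.

In $M_\beta$ call $(\xi,a,b)$ a \emph{time} if $M_\xi$ exists. This is a $\Sigma_1$ condition, and these triples denote the ordinals below $\w^2\beta$. Apply Lemma \ref{local} to the snapshot at $\w^2\alpha$. Let $\theta$ say that $\w$ exists, that every time has a record, and that there are positions $R_1,\dots,R_d$ such that:
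\begin{itemize}
\item[(i)] $R_j$ is the liminf over all times of the position of head $j$;
\item[(ii)] these positions and the liminf of the states yield the given finite data;
\item[(iii)] the local real of the limit snapshot lies in $\mathcal C$.
\end{itemize}
Here $R_j$ is a triple, or a symbol for the supremum of all times. From that cell onwards the tape is blank. Clauses (i) and (ii) are $\Pi_3$. The local real is $\Sigma_2$ in the $R_j$, so (iii) is $\Pi_{2n+3}$ by (2). Hence $\theta$ is $\Sigma_{2n+4}$. For an HL-machine we omit the $R_j$, (i) and (ii). The local real is $\Pi_2$, and $\theta$ is $\Sigma_{2n+3}$.

Now $M_\alpha\models\theta$. If $M_\beta\models\theta$, a halting combination occurs at $\w^2\beta+\w n+i$, so $\beta\geq\alpha$. \qed

\subsection{HL-machines and Multiple Head Machines}

A \emph{pointer} is an integer $p\geq1$ attached to a process which is divided into stages. The process may from time to time \emph{signal} an integer $e$, whereupon $p$ becomes $\min(p,e+1)$. At the end of each stage $p$ increases by $1$. At limits $p$ takes its liminf, and it \emph{overflows} if this is $\w$.

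\begin{lemma}\label{pointer}
A pointer which has not yet overflowed does so at time $t$ iff $t$ is a limit of stages and each $e$ is signalled only boundedly often below $t$.
\end{lemma}

\pf Within one stage $p$ is bounded. If $e$ is signalled cofinally the liminf is at most $e+1$. If from some point on no $e'\leq e$ is signalled, then after $e$ further stages $p>e$, and this persists up to $t$. \qed

We realise $p$ as the position of a spare head, keeping a unary copy on a work track. Its tape is prepared with $1$'s on exactly the cells $1\leq p<\w$. After this preparation the program halts whenever that head reads $0$. On a Liminf-ITTM or an OTM this happens exactly at the first overflow.

\medskip\noindent\textbf{Proof} of Theorem \ref{A}(a),(b). It remains to construct the programs. We may assume $i=0$, since we can append idle steps. Run TM from the $\Sigma_2$-theory of $M_0=V_\w$; the time needed to write this is absorbed in round $0$. By (F4), Lemma \ref{TM} applies up to $\alpha$.

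Let $\exists x\,\pi(x)$ be first true in $M_\alpha$, where $\pi$ is $\Pi_{2n+2}$ for (a) and $\Pi_{2n+3}$ for (b). Let $\delta$ be a $\Sigma_2$ name for a witness. Then
$$\varphi:\qquad \exists x\,\delta(x)\ \wedge\ \neg\exists x\,(\delta(x)\wedge\neg\pi(x))\eqno(3)$$
is also first true in $M_\alpha$.

\medskip\noindent\emph{Case 1: $n>0$.} At the start of each round $\beta>0$, with the theory $T$ of $M_\beta$ on the flags, we test whether $\delta$ names an element satisfying $\pi$. This first succeeds when $\beta=\alpha$. By (1) the condition is $\Pi^0_{2n}(T)$ for (a) and $\Pi^0_{2n+1}(T)$ for (b).

Let $W^Y_e$ be the $e$'th $Y$-r.e.\ set. In $\w$ steps we pass from $Y$ to a set uniformly equivalent to $Y''$, by flashing an $e$'th flag whenever $W_e^Y$ gains an element. After $\w(n-1)$ steps we thus have a $Y$ uniformly equivalent to $T^{(2n-2)}$.

For (a) the condition now says that a certain $W^Y_e$ is infinite. In the next $\w$ steps we flash the first cell of a reserved tape for each of its elements. We halt if that flag is raised in the limit state.

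For (b) it says that $W^Y_{g(e)}$ is finite for all $e$, where $g$ is recursive. We enumerate these sets in $\w$ finite stages, signalling $e$ whenever $W^Y_{g(e)}$ gains an element. The pointer overflows iff the test succeeds. Outside these runs we keep it at $1$.

In both cases the halt comes at $\w^2\alpha+\w n$.

\medskip\noindent\emph{Case 2: $n=0$.} For (a), $\varphi$ has the form $\sigma\wedge\neg\sigma'$ with $\sigma,\sigma'\in\Sigma_2$. Run TM on one tape, and keep duplicates of $f_\sigma$ and $f_{\sigma'}$ in the first cells of the other two. In the limit state, halt if the first is at rest and the second raised; otherwise put both at rest. The second can be raised at a limit only at the start of a round. So we halt at $\w^2\alpha$.

For (b), $\varphi$ is $\Pi_3$. Take the $\sigma_e$ of Lemma \ref{conj} with $m=0$, padded so that their lengths increase. Treat the tasks of TM as stages, and signal $e$ whenever $f_{\sigma_e}$ is flashed. By Lemmas \ref{TM} and \ref{pointer}, the first overflow is at $\w^2\beta$ for the least $\beta>0$ such that $M_\beta$ satisfies all the $\sigma_e$. By Lemma \ref{conj}, $\beta=\alpha$. \qed

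\subsection{Single Head Machines}

\noindent\textbf{Proof} of Theorem \ref{A}(c). We make the working head serve as the pointer in the programs for (b). Fix recursively cells $b_1<b_2<\cdots$, called \emph{stations}, with $b_1>0$, and write a label for $p$ just after $b_p$ on one tape. Fix disjoint infinite workspaces $V_p$, uniformly recursive, with $V_p$ to the right of $b_p$. Put a mark used nowhere else on cell $0$, or for an OTM on cell $\w$. After these preparations the program halts on reading the mark.

To \emph{work at station $p$} is to keep the control information in $V_p$, never to go left of $b_p$, and to return to $b_p$ in the least state after each simulated step. We work at station $p$ while the pointer is $p$. The pointer is changed one unit at a time, and a change between $p$ and $p+1$ is carried out at station $p$. On moving up we initialise the control cells of $V_{p+1}$. So at a limit the head is on the mark if the pointer overflows. Otherwise it is on the least station used cofinally. We must check that the data are available there.

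\medskip\noindent\emph{Case 1: $n>0$.} The pointer leaves $1$ only during the last $\w$ steps of a test. At each moment that run has a finite memory, which we carry from station to station. Its oracle $Y$ lies in $V_1$. By padding, each bit of $Y$ is repeated at infinitely many known places, so it can be read to the right of any station. If the test fails we return to station $1$.

\medskip\noindent\emph{Case 2: $n=0$.} The pointer makes only finitely many changes per task. At each change we can therefore spend a finite multiple of $\w$ steps moving the stored presentation and the task number to the new workspace. Only the flags need more care.

Give each flag $f$ of TM, including the one which signals a new round, a copy $f^p$ and a \emph{debt bit} $d^p_f$ in each $V_p$. To flash $f$ at station $p$, flash $f^p$ and set $d^p_f$. On moving up to $p+1$, put all $f^{p+1}$ at rest and clear all $d^{p+1}_f$. On moving down from $p+1$ to $p$, flash at station $p$ each $f$ for which $d^{p+1}_f$ is set.

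Consider a time $\w^2\beta$ at which the pointer has finite liminf $p$. On a final segment the pointer is at least $p$, and it equals $p$ cofinally. A flash at a higher station in this segment is handed down by the debt bits, and reaches $f^p$ by the next visit to $p$. So if TM flashes $f$ cofinally, $f^p$ is flashed cofinally. If instead TM stops flashing $f$, then after the next visit to $p$ each higher station is entered with its debt for $f$ cleared, and acquires none. So $f^p$ is flashed no more. Thus the copies in $V_p$ show the correct values, and round $\beta$ can begin at station $p$. \qed

\section{Halting times of Ordinal Turing Machines}

In this section all machines are multihead OTMs, and $k,z,\mu^*$ are as in Definition \ref{tame}. Note that $\mu$ is $2k$-good.

\begin{theorem}\label{B}
Let $\mu$ be tame and $n,i<\w$.

(a) No ordinal in $[\mu,\mu^*)$ is clockable.

(b) $\mu^*+\w n+i$ is clockable iff $r(\mu)\leq 2k+2n+4$, except that when $n=0<z$ the bound is $2k+3$.

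(c) For $0<\xi<\mu^+$, $\mu^*+\w^2\xi+\w n+i$ is clockable iff $r(\mu+\xi)\leq 2n+4$.
\end{theorem}

\subsection{Times at which no machine halts}

Fix a program $P$. Over $L_\nu$ we code the time or cell $\nu\cdot l+\eta$, where $l<\w$ and $\eta<\nu$, by $(l,\eta)$. We call $\eta$ its \emph{offset}. Let $s_j(\nu)$ list the states and coded head positions at the times $\nu,\nu\cdot2,\dots,\nu(j+1)$, and let $s_{-1}(\nu)$ be empty.

\begin{lemma}\label{mirror}
Let $\nu$ be a $2j$-good limit of admissibles.

(a) The coded run up to time $\nu(j+1)$ is definable over $L_\nu$. The tapes at that time are $\Sigma_{2j+2}$ in $s_{j-1}(\nu)$, and $s_j(\nu)$ is the unique solution of a parameter-free $\Pi_{2j+3}$-formula. The formulae do not depend on $\nu$.

(b) If $\kappa\in E^{2j+2}_\nu$ then $s_j(\kappa)=s_j(\nu)$. For $\eta<\kappa$, the state, the coded head positions and the coded cells of offset below $\kappa$ are the same at times $\kappa(j+1)+\eta$ and $\nu(j+1)+\eta$.
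\end{lemma}

\pf By induction on $j$.

(a) We claim that the state, the head positions and the value of a given cell at time $\nu j+\eta$ are $\Sigma_{2j+1}$ functions of $\eta$, the cell and $s_{j-1}(\nu)$. For $j=0$ this holds as runs of length below $\nu$ belong to $L_\nu$. For $j>0$, take $\kappa\in E^{2j}_\nu$ with these arguments in $L_\kappa$. By induction, the cells of offset below $\kappa$ at time $\nu j$ are uniformly definable over $L_\kappa$. No others are visited in the next $\eta$ steps, and these steps can be computed in any admissible level above $\kappa$. Since ``$\kappa\in E^{2j}_\nu$'' is $\Pi_{2j}$, the claim follows. Writing out the liminf rules now gives (a).

(b) By elementarity $\kappa$ is a $2j$-good limit of admissibles. By induction $s_{j-1}(\kappa)=s_{j-1}(\nu)$. Let a head be at $(l,\eta)$ at time $\nu(j+1)$. We show that $\eta<\kappa$, and may suppose $\eta>0$. Then from some point on the head avoids $0$, and so never moves left from a limit cell. From then on the limit part of its position does not decrease, so it stays below $(l,\eta+\w)$. The statement ``for some $\eta'$ the head is eventually below $(l,\eta')$'' is $\Sigma_{2j+2}$ in $s_{j-1}(\nu)$. It therefore has a witness $\eta'<\kappa$, and $\eta\leq\eta'$.

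Thus $s_j(\nu)\in L_\kappa$. Its $\Pi_{2j+3}$ definition goes down to $L_\kappa$, so $s_j(\nu)=s_j(\kappa)$. By (a) the tapes at times $\kappa(j+1)$ and $\nu(j+1)$ agree on offsets below $\kappa$. For fewer than $\kappa$ further steps only such cells are used, so the two runs agree. \qed

\noindent\textbf{Proof} of Theorem \ref{B}(a). An ordinal in $[\mu,\mu^*)$ is $\mu(j+1)+\eta$, where either $j<k$ and $\eta<\mu$, or $j=k$ and $\eta<z$. In both cases there is $\kappa\in E^{2j+2}_\mu$ above $\eta$. A halting combination at that time would already occur at $\kappa(j+1)+\eta<\mu$. \qed

\noindent\textbf{Proof} of necessity in (b). Let $P$ halt at $\mu^*+\w n+i$, and apply Lemma \ref{local} at time $\mu^*$. We give a sentence of the stated complexity which is true in $L_\mu$, and whose truth in $M_\nu$ implies that $P$ halts before $\nu\cdot\w$. It then fails for all $\nu<\mu$. The sentence includes the $\Pi_{2k+2}$ clause that $\nu$ is a $2k$-good limit of admissibles.

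If $z=0$ it further says that there is an $s$ satisfying the definition of $s_k(\nu)$, which yields the given finite data, and for which the local real at time $\nu(k+1)$ is in $\mathcal C$. By Lemma \ref{mirror}(a) and (2), this is $\Sigma_{2k+2n+4}$.

If $z>0$ it further says that there is $\kappa\in E^{2k+2}_\nu$ such that the snapshot at time $\nu(k+1)+\kappa$ has the given finite data and has its local real in $\mathcal C$. Membership in $E^{2k+2}_\nu$ is $\Pi_{2k+2}$. By Lemma \ref{mirror}, $s_k(\nu)$ and the $\kappa$ steps following $\nu(k+1)$ are uniformly definable over $L_\kappa$. So the resulting state, head positions (of offset at most $\kappa$) and cells of offset below $\kappa$ are described by formulae with quantifiers bounded by $L_\kappa$. Cells of offset at least $\kappa$ are untouched during these steps, so they are $\Sigma_{2k+2}$. The local real is therefore $\Sigma_{2k+2}$ in $L_\kappa$. By (2) the sentence is $\Sigma_{2k+2n+4}$. When $n=0$ the class $\mathcal C$ is clopen, and the sentence is $\Sigma_{2k+3}$. \qed

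\noindent\textbf{Proof} of necessity in (c). We repeat the proof of Lemma \ref{nec} with new notations for times and cells. Those below $\mu^*$ are coded by pairs as above, and $\mu^*+\w^2\eta+\w a+b$ by $(\mu+\eta,a,b)$. We have just seen that the run up to $\mu^*$ is definable over $L_\mu$. So the same induction puts the record up to $(\mu+\eta,a,b)$ into $M_{\mu+\eta+1}$.

Let $\theta'$ say: there is a level $L_\nu$, with $\nu$ a limit of admissibles and $z'=\sup E^{2k+2}_\nu<\nu$, such that $\theta$ holds for the notations built from $\nu,k,z'$. This is $\Sigma_{2n+4}$ and is true in $M_{\mu+\xi}$. Suppose it holds in $M_{\nu+\eta}$ with witness $\nu$, where $\nu+\eta<\mu+\xi$. Then $\nu\leq\mu$, and a halting combination occurs at
$$\nu(k+1)+z'+\w^2\eta+\w n+i.$$
If $\nu+\eta<\mu$, this is below $\mu$. Otherwise $\nu+\eta=\mu+\xi'$ with $\xi'<\xi$, and it is at most $\mu^*+\w^2\xi'+\w n+i$. In either case $P$ halts too early. \qed

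\subsection{Machines which halt at the remaining times}

\noindent\textbf{Proof} of sufficiency in (b) and (c). Assume $i=0$ and put $m=2k+2$. Let $\alpha$ be $\mu$ for (b) and $\mu+\xi$ for (c). Let $\exists x\,\pi(x)$ be a sentence of the stated complexity first true in $M_\alpha$. By Lemma \ref{limit}(c) and the maximality of $z$, the $\Sigma_m$-theory of $(L_\mu,\in,z)$ is an $m$-presentation. For (b), choose a name $\delta$ for a witness in this presentation. For (c), Lemma \ref{TM} lets us choose a parameter-free $\Sigma_2$ name $\delta$.

\medskip\noindent\emph{The main loop.} At stage $\nu\geq\w$ we use (F5) to decide, for each $\gamma<\nu$ and $e<\w$, whether the $e$'th $\Sigma_2$-formula, applied to $\gamma$, wavers at $\nu$. In cell $\w\gamma+e$ of a tape $A_0$ we write $0$ and then $1$ if it does, and just $1$ if not. Call $[\w\gamma,\w\gamma+\w)$ \emph{block $\gamma$}. We flash one flag if $S_\nu$ is an admissible level, and another if it is a locally countable level. We then erase the scratch work and return the heads used to $0$.

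The first flag is raised exactly at the stages $\eta$ which are limits of admissibles. By (F3), the second is then raised iff $L_\eta$ is locally countable. When both are raised, block $\gamma$ of $A_0$ holds the $\Sigma_2$-theory of $(L_\eta,\in,\gamma)$ for each $\gamma<\eta$, by Lemma \ref{limit}. In that case we suspend the loop for an \emph{episode}.

\medskip\noindent\emph{Episodes.} An episode begins with passes $j=1,\dots,k$. Pass $j$ travels along $A_{j-1}$, which holds the $\Sigma_{2j}$-theories, and reads off $E^{2j}_\eta$. It has one stage for each pair of consecutive members of this set. It fills a tape $A_j$ just as the main loop fills $A_0$, but with the $2j$-chain and $\Sigma_{2j+2}$-formulae. We let the $0$'th formula be trivially true, so that the end of $A_{j-1}$ is recognised at once. A flag then tells whether $E^{2j}_\eta$ was unbounded. If it was not, the episode ends. If it was, $A_j$ holds the $\Sigma_{2j+2}$-theories, by Lemma \ref{limit}.

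What follows the passes is specified in the cases below. It always takes fewer than $\eta^+$ steps. At the end of an episode its tapes and heads are restored to their initial condition, which the liminf rules preserve at limits of episodes.

By (F5) and $\Sigma_1$-boundedness, any proper initial part of a pass, or of the stages below $\eta$, takes less time than some admissible below $\eta$. So by induction stage $\eta$ is reached at time $\eta$, for each limit of admissibles $\eta$, and each pass takes exactly $\eta$ steps. Unless the episode has ended, then, at time $\eta(k+1)$ block $\gamma$ of $A_k$ holds the $\Sigma_m$-theory of $(L_\eta,\in,\gamma)$, for every $\gamma<\eta$. This applies in particular to $\eta=\mu$.

\medskip\noindent\emph{Case 1: part (b) with $n=z=0$.} The sentence $\varphi$ of (3) is $\Pi_{2k+3}$. Take the $\sigma_e$ of Lemma \ref{conj} for $2k$-good levels. Attach a pointer to the process which fills $A_k$, signalling $e$ when $\sigma_e$ wavers. If $k=0$ we omit the episodes. If $k>0$ an episode ends after its passes, and the pointer is then put back to $1$.

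An overflow occurs at a limit of stages. The union of the corresponding part of the chain is a $2k$-good level in which no $\sigma_e$ wavers cofinally. By Lemmas \ref{limit}(a) and \ref{conj}(b) this level is not below $L_\mu$. So there is no overflow before $\mu(k+1)=\mu^*$. By Lemmas \ref{conj}(a), \ref{limit}(b) and \ref{pointer} there is one at that time.

\medskip\noindent\emph{Case 2: part (b) with $n=0<z$.} Here $\pi$ is $\Pi_m$, so (3) has the form $\sigma(z)\wedge\neg\sigma'(z)$ with $\sigma,\sigma'\in\Sigma_m$. While filling $A_k$, duplicate the entries for $\sigma(\gamma)$ and $\sigma'(\gamma)$ in cell $\w\gamma$ of two otherwise blank tapes. After the passes, move the heads of these tapes and of $A_k$ to the right together, until $A_k$ is exhausted. A further stationary head reads $1$ just during this scan. Halt when it reads $1$ and the two duplicates read $1$ and $0$ respectively.

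In any level $\sigma(\gamma)\wedge\neg\sigma'(\gamma)$ implies $\exists x\,\pi(x)$. So there is no halt in an episode $\eta<\mu$. For $\eta=\mu$ there is none at a $\gamma<z$, since $L_z\prec_mL_\mu$. We halt on arriving at cell $\w z=z$, at time $\mu^*$.

\medskip\noindent\emph{Case 3: part (b) with $n>0$, and part (c).} After the passes, scan $A_k$, spending $\w$ steps on each block. Call $\gamma$ a \emph{candidate} if $\gamma\in E^m_\eta\cup\{0\}$. This is recognised finitely many steps after arriving at block $\gamma$, and a candidate is reached at time $\eta(k+1)+\gamma$. By Lemma \ref{limit}(c) its block is an $m$-presentation of $L_{\gamma'}$, where $\gamma'$ is the next member of $E^m_\eta\cup\{\eta\}$.

On other tapes, alternating steps with the scan, we run TM. At each candidate we restart it on that block, with its pointer at $1$. The block is copied as it is scanned, and TM waits for each bit it needs. At limit times the scan checks for a candidate before TM continues. As $E^m_\eta$ is closed, a limit of restarts is either another restart or the end of the scan.

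For (b), TM performs in round $0$ the test of Case 1 in Section 2.1. This test is $\Pi^0_{2n+1}$ in the presentation by (1), since $\pi$ is $\Pi_{m+2n+1}$. For (c), TM is equipped exactly as in the proof of Theorem \ref{A}(b). Let $a$ be the number of admissibles in $(\mu,\alpha]$, which is finite. We stop TM when it meets the $(a+1)$'th admissible level after the one it started from; it recognises these levels from their theories. The episode ends when both the scan and TM have stopped, or with the scan if the candidates were cofinal. It thus lasts less than $\eta^+$.

A run of TM started from $L_{\gamma'}$ meets only levels below $(\gamma')^+$, so Lemma \ref{TM} applies to it. If $\gamma'<\mu$, all these levels are below $\mu$, and its pointer does not overflow. Nor is there an overflow at a limit of restarts. The first run with $\gamma'=\mu$ is that for $\eta=\mu$ and $\gamma=z$. It begins finitely many steps after $\mu^*$ and is never restarted. It halts at $\mu^*+\w n$ for (b), and at $\mu^*+\w^2\xi+\w n$ for (c). \qed

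\section{The lengths of gaps}

Recall that $\gamma>\w$ is \emph{$\Pi_m$-reflecting} if each $\Pi_m$-formula with parameters which holds in $L_\gamma$ holds in some smaller $L_\beta$ containing the parameters.

\begin{lemma}\label{refl}
Let $\gamma>\w$ be admissible and $m\geq2$. If $\gamma$ is $\Pi_m$-reflecting then $r(\gamma)>m+1$. If $\gamma$ is a limit of clockables, in any of our models, then the converse holds, $L_\gamma$ is locally countable, and each of its elements is $\Sigma_1$-definable without parameters.
\end{lemma}

\pf Let $\chi$ be the $\Pi_2$-sentence saying that $\w$ exists and that the ordinals are closed under successor and under $\xi\mapsto\w\xi$. It holds in $L_\gamma$, and its models in the $L$- and $J$-hierarchies are the same. Given a $\Sigma_{m+1}$-sentence true in $L_\gamma$, fix a witness and reflect the resulting $\Pi_m$-formula together with $\chi$. This proves the first assertion.

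If $r(\xi)<\w$, then $M_{\xi+1}$ is the first level to satisfy a $\Sigma_1$-sentence, namely that some level satisfies the sentence for $\xi$. By (F2) it is then its own $\Sigma_1$-hull of $\emptyset$, and by (F3) $M_{\xi+2}$ is locally countable. If $\gamma$ is a limit of clockables, such $\xi$ are cofinal in $\gamma$, by Lemma \ref{nec}. So $L_\gamma$ is locally countable and is its own $\Sigma_1$-hull of $\emptyset$. Now take a $\Pi_m$-formula which does not reflect, replace its parameters by their $\Sigma_1$ definitions, and conjoin $\chi$. The result shows that $r(\gamma)\leq m+1$. \qed

A gap for HL-machines starts at an admissible \cite{W09}. A gap for multihead OTMs starts at an admissible limit of admissibles \cite{C}, and by Theorem \ref{A} so does one for Liminf-ITTMs. By Lemma \ref{refl}, such a limit $\gamma$ is tame with $\gamma^*=\gamma$. Taking $n=0$ in Lemma \ref{nec} and Theorems \ref{A} and \ref{B}, we recover Theorem 2.1 of \cite{W20} for both kinds of machine. General $n$ gives the following.

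\begin{corollary}\label{lengths}
Suppose $\gamma$ starts a gap and is $\Pi_m$-reflecting but not $\Pi_{m+1}$-reflecting. The gap has length $\w\cdot\lfloor m/2\rfloor$ for HL-machines, and $\w\cdot\lfloor (m-1)/2\rfloor$ for Liminf-ITTMs and multihead OTMs.
\end{corollary}

\pf Admissibles are $\Pi_2$-reflecting, so $m\geq2$, and $r(\gamma)=m+2$ by Lemma \ref{refl}. For ITTMs $\gamma<\lambda$, since $r(\lambda)=\w$ by (F4). By Theorems \ref{A} and \ref{B}(b), the length is $\w n$ for the least $n$ with $m+2\leq2n+3$, respectively $m+2\leq 2n+4$. \qed

The next corollary locates the end of every gap below $\lambda$, however long.

\begin{corollary}
Let $\gamma<\lambda$ start a gap, and let $\beta\geq\gamma$ be greatest with $M_\gamma\prec_1M_\beta$. If $r(\beta)=\w$ the gap ends at $\w^2(\beta+1)$. Otherwise it ends at $\w^2\beta+\w n$, where $n$ is least with $r(\beta)\leq 2n+3$ for HL-machines, and with $r(\beta)\leq2n+4$ for the other models.
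\end{corollary}

\pf New $\Sigma_1$-sentences become true cofinally in $\lambda$, so $\beta$ exists and is below $\lambda$. For $\gamma\leq\xi<\beta$ we have $r(\xi)=\w$, as $M_{\xi+1}$ satisfies no new $\Sigma_1$-sentence. Every element of $M_\gamma$ is a value $h(i,0)$ of the $\Sigma_1$-Skolem function. So the failure of $M_\gamma\prec_1M_{\beta+1}$ is witnessed by a sentence, and $r(\beta+1)=1$. Apply Theorem \ref{A}. \qed

\begin{corollary}
For multihead OTMs:

(a) Theorems \ref{A} and \ref{B} determine all clockable ordinals below $\beta_0$;

(b) the gap which starts at $\lambda$ is exactly $[\lambda,\Sigma+\zeta)$.
\end{corollary}

\pf (a) If every $E^m_\alpha$ is unbounded in $\alpha>0$, then $M_\alpha\models\mathrm{ZF}^-$. So for $0<\alpha<\beta_0$ there is a least $k$ with $E^{2k+2}_\alpha$ bounded. If $M_\alpha$ is locally countable, it then has a presentation by Lemma \ref{limit}(c), and $M_{\alpha+1}$ is locally countable by (F3). By induction all these levels are locally countable, and every limit of admissibles below $\beta_0$ is tame.

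(b) By Theorem \ref{A}, $\lambda$ is a limit of clockables. Since $L_\lambda\prec_1L_\Sigma$, we have $r(\alpha)=\w$ for $\lambda\leq\alpha<\Sigma$. By Lemma \ref{nec} nothing in $[\lambda,\Sigma)$ is clockable. Now $\Sigma$ is tame, with $k=0$ and $z=\zeta$. Also $L_\Sigma$ is the first level to satisfy the $\Sigma_3$-sentence ``every set lies in an admissible level, and some level is $\Sigma_2$-elementary in the universe''. By Theorem \ref{B}(a),(b), the next clockable is $\Sigma+\zeta$. \qed

The proof of Lemma \ref{limit}(b) depends on local countability, and we leave the following open.

\medskip\noindent\textbf{Question}: \emph{Which ordinals in $[\mu,\mu^+)$ are clockable by a multihead OTM when $\mu$ is not tame?}

\small
\begin{thebibliography}{99}
\bibitem{BDL} K.~Benjelloun, B.~Durand and G.~Lafitte. Writability power of ITTMs: ordinals and constructible sets. Preprint, HAL lirmm-04505369, 2024.
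\bibitem{C} M.~Carl. A note on clockability for Ordinal Turing Machines. arXiv:1906.10087, 2019.
\bibitem{CDLO} M.~Carl, B.~Durand, G.~Lafitte and S.~Ouazzani. Admissibles in gaps. In \emph{Unveiling Dynamics and Complexity}, Lecture Notes in Computer Science 10307. Springer, 2017.
\bibitem{F} S.-D.~Friedman. Parameter-free uniformisation. \emph{Proc. Amer. Math. Soc.}, 136:3327--3330, 2008.
\bibitem{FW} S.-D.~Friedman and P.D.~Welch. Two observations regarding infinite time Turing machines. In I.~Dimitriou, editor, \emph{Bonn International Workshop on Ordinal Computability}, Bonn, 2007.
\bibitem{H} J.D.~Hamkins. Infinite time Turing machines: supertask computation. arXiv:math/0212047, 2002.
\bibitem{HL} J.D.~Hamkins and A.~Lewis. Infinite time Turing machines. \emph{J. Symbolic Logic}, 65(2):567--604, 2000.
\bibitem{J} R.B.~Jensen. The fine structure of the constructible hierarchy. \emph{Ann. Math. Logic}, 4:229--308, 1972.
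\bibitem{K} P.~Koepke. Turing computations on ordinals. \emph{Bull. Symbolic Logic}, 11:377--397, 2005.
\bibitem{KS} P.~Koepke and B.~Seyfferth. Ordinal machines and admissible recursion theory. \emph{Ann. Pure Appl. Logic}, 160:310--318, 2009.
\bibitem{SZ} R.~Schindler and M.~Zeman. Fine structure. In \emph{Handbook of Set Theory}. Springer, 2010.
\bibitem{W00} P.D.~Welch. Eventually infinite time Turing machine degrees: infinite time decidable reals. \emph{J. Symbolic Logic}, 65(3):1193--1203, 2000.
\bibitem{W09} P.D.~Welch. Characteristics of discrete transfinite time Turing machine models: halting times, stabilization times, and normal form theorems. \emph{Theoret. Comput. Sci.}, 410:426--442, 2009.
\bibitem{W20} P.D.~Welch. Characterisations of variant transfinite computational models: Infinite Time Turing, Ordinal Time Turing, and Blum-Shub-Smale machines. arXiv:2012.08001, 2020.
\bibitem{W26} P.D.~Welch. Higher type ITTM-recursion and determinacy of infinite games. arXiv:2606.24640, 2026.
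\end{thebibliography}
\end{document}
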